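\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Localization modulo $p$ on $\Mbar_{g,n}(X,\beta)$]{Integration on moduli spaces of stable maps through localization modulo $p$}
\author{Claude}
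\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a localization formula modulo $p$ that applies to every integral cohomology class on the moduli space of stable maps to a smooth projective variety. For primes $p\geq5$ that are not too small for the curve class, it gives a recursion, valid for all genera and all targets, that computes the leading $p$-adic digit of a Gromov--Witten invariant from invariants of genus less than $(p-1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Mirzakhani's recursion \cite{Mir} reduces integrals on $\Mbar_{g,n}$ to integrals on boundary strata. Safnuk \cite{Saf} explained it by localization for a torus acting on infinite covers of $\Mbar_{g,n}$. He proposed that such a method should handle arbitrary integrals, and that it should extend to stable maps. For stable maps his aim was the Virasoro conjecture, of which a proof has now been announced \cite{LW}. This does not settle the problem of integration. The Virasoro constraints concern descendant classes only, and for Calabi--Yau targets they impose no condition at all \cite{Get}. Arbitrary integrals also meet a basic obstacle. A rational class of top degree on $\Mbar_{g,n}$ restricts to zero on the boundary, so a localization formula must use more than the rational class.

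We show that an \emph{integral} class on the moduli \emph{stack} carries the extra information, one prime at a time. Put $h=(p-1)/2$ and $m=\lfloor g/h\rfloor$. We replace the infinite covers by a finite cover defined by level structures, and the torus by $(\Z/p)^m$. The fixed points are the stable maps that contract $m$ curves of the form $y^p=x^a(x-1)^b$. These curves are rigid, and everything else has genus less than $h$. Theorem~\ref{thm:main} computes
\[
p^m\,m!\int_{[\Mbar_{g,n}(X,\beta)]^{\vir}}\alpha \pmod p
\]
as a sum over this fixed locus, for any target $X$ and any integral class $\alpha$, tautological or not. We call this residue, which may be zero, the \emph{leading digit} of the integral. For descendant invariants the formula becomes a recursion with a single cubic vertex (Theorem~\ref{thm:recursion}). It needs no semisimplicity. When $p-1$ divides $2g$, it expresses the leading digit in genus $g$ through genus zero invariants alone.

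This falls short of an exact integration formula. We obtain one digit for each prime $5\leq p\leq 2g+1$, and we must exclude the primes for which $\beta$ contains a $p$-fold rational curve.

Denominators of integrals on $\Mbar_{g,n}$ were studied by Itzykson and Zuber \cite{IZ} and by Liu and Xu \cite{LX}. The number $p^m m!$ has the same $p$-part as Minkowski's bound for finite subgroups of $\GL_{2g}(\Z)$, and Holmes \cite{Hol} has shown that this bound divides the common denominator of the Hodge integrals. That $p^m m!$ clears $p$ from all denominators follows from Minkowski's classical argument \cite{Ser}; our contribution is the value of the residue. To our knowledge the formula is new even when $X$ is a point. The principle that $p$-subgroups govern the $p$-fractional part of an orbifold invariant is due, for Euler characteristics, to Brown \cite{Br}. Localization modulo $p$ is classical \cite{Qu} and has been applied in genus zero to quantum Steenrod operations \cite{Sei}. The virtual Kawasaki formula \cite{Ton} also constrains invariants modulo integers, but it involves the moduli of cyclic covers of all types. Our treatment of virtual classes follows \cite{GP} and \cite{CKL}.

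Section~\ref{sect:local} proves the form of the localization theorem that we need. Section~\ref{sect:maps} constructs the cover, finds its fixed locus and computes the Euler class of the normal bundle. Section~\ref{sect:recursion} derives the recursion and compares it with known Weil--Petersson volumes and Hodge integrals.

\section{Equivariant homology with coefficients modulo $p$}
\label{sect:local}

Fix an odd prime $p$ and write $\Lambda=\Z_{(p)}$ and $\zeta=e^{2\pi i/p}$. Let $P=(\Z/p)^m$, with generators $\gamma_1,\dots,\gamma_m$. Let $u_i\in H^2(BP;\F_p)$ be the Chern class of the character that sends $\gamma_i$ to $\zeta$ and the other generators to $1$. The ring $H^*(BP;\F_p)$ is the tensor product of $\F_p[u_1,\dots,u_m]$ and an exterior algebra. We always set the exterior generators to zero.

Our stacks are separated Deligne--Mumford quotient stacks of finite type over $\C$. We use their integral Chow groups and Borel--Moore homology, and the cycle map between them \cite{EG,Kr}. A point with automorphism group $A$ has degree $1/|A|$.

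Call a stack \emph{$p$-free} if all its automorphism groups have order prime to $p$. Such groups have no higher cohomology over $\Lambda$ or $\F_p$. With these coefficients a $p$-free stack $\cN$ therefore has the homology of its coarse space, and the same holds equivariantly. If $\cN$ is proper, it follows that classes in $H_0(\cN;\Lambda)$ have degree in $\Lambda$. An action of $P$ then gives a graded $\F_p[u]$-linear pushforward
\[
\int:H^P_*(\cN;\F_p)\longrightarrow\F_p[u_1,\dots,u_m],
\]
which on $H_0^P$ is the ordinary degree modulo $p$. A point of $\cN$ is \emph{fixed} if its automorphism group in $[\cN/P]$ surjects onto $P$.

\begin{theorem}\label{thm:local}
Let $P$ act on a proper $p$-free stack $\cN$, and let $j:\cZ\to\cN$ be an invariant closed substack containing all fixed points. Suppose given
\begin{enumerate}
\item an equivariant embedding of the normal cone of $\cZ$ in a vector bundle $N_0$, with associated Gysin map $j^!$;
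\item an equivariant finite \'etale cover $\nu:\tilde\cZ\to\cZ$ of degree $\delta$ prime to $p$, and a splitting $[\tilde\cZ_{\red}/P]\cong\tilde\cZ_{\red}\times BP$ for which $N_0$ has no invariant summand.
\end{enumerate}
Then for all $x\in A_*^P(\cN)$ and $\alpha\in H^*_P(\cN;\F_p)$,
\[
\int_x\alpha=\frac1\delta\int_{\nu^*j^!x}\frac{\alpha}{e(N_0)}\qquad\text{in }\F_p(u_1,\dots,u_m).
\]
\end{theorem}

The proof rests on a concentration lemma.

\begin{lemma}\label{lem:conc}
A product $D$ of Chern classes of nontrivial characters of $P$ annihilates $A^P_*(\cN\setminus\cZ)$.
\end{lemma}

\begin{proof}
Every reduced nonempty closed substack of $[(\cN\setminus\cZ)/P]$ has a nonempty open substack $U$ that is a gerbe over an irreducible variety. The automorphism groups of $U$ map to a proper subgroup of $P$, so some nontrivial character is trivial on them. The corresponding line bundle descends to the variety, and it is trivial after shrinking $U$. Its Chern class then annihilates $A_*(U)$. Now use the localization sequence and noetherian induction.
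\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:conc} we have $Dx=j_*z$ for some $z\in A^P_*(\cZ)$. Applying $j^!$ gives $D\,j^!x=e(N_0)\cap z$. Pull this back to $\tilde\cZ$ and pass to $H_*(\tilde\cZ;\F_p)\otimes\F_p(u)$. There $D$ is invertible. So is $e(N_0)$, which is a product of nonzero linear forms plus a nilpotent class. Hence $\nu^*z=D\,\nu^*j^!x/e(N_0)$. Since $\nu_*\nu^*=\delta$, the projection formula gives
\[
D\int_x\alpha=\int_z\alpha=\frac D\delta\int_{\nu^*j^!x}\frac{\alpha}{e(N_0)}.\qedhere
\]
\end{proof}

\section{Localization on level covers of the moduli of stable maps}
\label{sect:maps}

Let $X$ be a smooth projective variety and let $\cM=\Mbar_{g,n}(X,\beta)$, with $n\geq1$. This is a quotient stack, and its perfect obstruction theory has a global resolution $E=[E^{-1}\to E^0]$ \cite[Appendices A, B]{GP}. Its virtual class lies in the integral Chow group $A_v(\cM)$, where $v$ is the virtual dimension \cite{Kr}.

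A prime $p\geq5$ is \emph{admissible} for $\beta$ if there is no decomposition $\beta=p\beta'+\beta''$ with $\beta'$ the class of a nonconstant map $\PP^1\to X$ and $\beta''$ effective or zero. This holds if $p$ exceeds the degree of $\beta$ for some ample line bundle. It holds for all $\beta$ if $X$ contains no rational curve. From now on $p$ is admissible, and
\[
h=\frac{p-1}{2},\qquad m=\Bigl\lfloor\frac gh\Bigr\rfloor .
\]

We begin with automorphisms. For a stable map $f:C\to X$, let $\Sigma$ be the dual graph and $\tilde C$ the normalization of $C$, and put
\[
W=H^1(\Sigma,\Z)\oplus H^1(\tilde C,\Z)\oplus H_1(\Sigma,\Z).
\]
If $\sigma\in\Aut(f)$ has order $p$, all nontrivial characters of $\langle\sigma\rangle$ occur in $W\otimes\C$ with the same multiplicity $\mu(\sigma)$. Since $W\otimes\C\cong H^1(C,\cO)\oplus H^1(C,\cO)^*$, this number is locally constant in families, and $h\mu(\sigma)\leq g$.

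\begin{lemma}\label{lem:aut}
We have $\mu(\sigma)\geq1$. If $\mu(\sigma)=1$, then $\sigma$ fixes every component and every special point of $\tilde C$, and it acts nontrivially on exactly one component $F$. This component is contracted by $f$, it has genus $h$, and $F\to F/\sigma\cong\PP^1$ has three branch points.
\end{lemma}

\begin{proof}
If $\sigma$ moves a component of positive genus, the orbit of that component gives $\mu\geq2$. Suppose that it does not. A moved component is then rational and unmarked, and it is contracted because $p$ is admissible. So it has at least three nodes. Let $e_0$ and $e_1$ count the free orbits of vertices and of edges of $\Sigma$. Then $2e_1\geq3e_0$, and each nontrivial character has multiplicity $e_1-e_0$ in $H_1(\Sigma,\C)$. If $e_1>0$, then $e_1>e_0$ and again $\mu\geq2$.

Otherwise $\sigma$ acts trivially on $\Sigma$. Let $F$ be a component on which it acts nontrivially, with $r$ fixed points and quotient of genus $g'$. Its contribution to $\mu$ is $2g'-2+r$. As $n\geq1$, the component has a special point, so $r\geq1$. A cyclic cover cannot have a single branch point, so $r\geq2$. If $g'\geq1$, the contribution is at least $2$. If $g'=0$, admissibility forces $F$ to be contracted, and stability excludes $r=2$. The contribution is therefore positive, and it equals $1$ only for $g'=0$ and $r=3$. The Riemann--Hurwitz formula then gives genus $h$.
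\end{proof}

The pairs $(F,\sigma)$ of the lemma, with their fixed points numbered, are classified by the triples
\[
a=(a_1,a_2,a_3)\in(\F_p^\times)^3,\qquad a_1+a_2+a_3=0 .
\]
The curve $F_a$ is the smooth model of $y^p=x^{a_1}(x-1)^{a_2}$, and $\sigma(y)=\zeta y$ on points. At the $s$-th fixed point, $\sigma$ acts on the tangent line by $\zeta^{1/a_s}$. The only automorphisms of $F_a$ that commute with $\sigma$ and fix the three points are the powers of $\sigma$.

For $k\geq1$, let $\cG_k$ be the set of isomorphism classes of connected graphs $\Gamma$ made of the following:
\begin{itemize}
\item \emph{special} vertices $1,\dots,k$, each with a triple $a$ and three numbered \emph{slots};
\item \emph{ordinary} vertices $\mathsf v$, each with a genus $g_{\mathsf v}$ and a class $\beta_{\mathsf v}$;
\item legs $1,\dots,n$, each attached to a slot or to an ordinary vertex;
\item edges, each joining a slot to another slot or to an ordinary vertex.
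\end{itemize}
A slot is used at most once and may be empty. We require the ordinary vertices to be stable, with $\sum\beta_{\mathsf v}=\beta$ and $kh+\sum g_{\mathsf v}+b_1(\Gamma)=g$. These graphs have no automorphisms.

For $\Gamma\in\cG_m$ let
\[
Y_\Gamma\subset X^m\times\prod_{\mathsf v}\Mbar_{g_{\mathsf v},n_{\mathsf v}}(X,\beta_{\mathsf v})
\]
be the locus where the two ends of each edge have the same image in $X$. Here all slots of the $i$-th special vertex are sent to the $i$-th factor $X$. The class $[Y_\Gamma]^{\vir}$ is the Gysin pullback of the product of virtual classes along one diagonal of $X$ for each edge. Since $g_{\mathsf v}<h$, Lemma~\ref{lem:aut} shows that $Y_\Gamma$ is $p$-free. Gluing in a contracted copy of $F_a$ at each special vertex defines a map
\[
Y_\Gamma\times BP\longrightarrow\cM ,
\]
where $\gamma_i$ acts as $\sigma$ on the $i$-th copy. A class $\alpha$ on $\cM$ pulls back to a class $\alpha_\Gamma\in H^*(Y_\Gamma;\F_p)[u_1,\dots,u_m]$. Let $N_\Gamma$ be the moving part of the pullback of $E^\vee$.

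\begin{theorem}\label{thm:main}
Let $\alpha\in H^{2v}(\cM;\Lambda)$. Then $p^m m!\int_{[\cM]^{\vir}}\alpha$ lies in $\Lambda$. If $m\geq1$, then
\begin{equation}\label{eqn:main}
p^m\,m!\int_{[\cM]^{\vir}}\alpha\;\equiv\;\Bigl(-\frac16\Bigr)^m\sum_{\Gamma\in\cG_m}\int_{[Y_\Gamma]^{\vir}}\frac{\alpha_\Gamma}{e(N_\Gamma)}\pmod p .
\end{equation}
If instead $\alpha$ has degree $2v+2k$, the right side is a homogeneous polynomial of degree $k$ in $u_1,\dots,u_m$. In particular it vanishes for $k<0$.
\end{theorem}

If $m=0$, then $\cM$ is $p$-free by Lemma~\ref{lem:aut} and there is nothing to prove. So assume $m\geq1$, which implies $g\geq2$. The proof takes three lemmas.

Let $I$ be the stack of stable maps $f$ with commuting automorphisms $\sigma_1,\dots,\sigma_m$ of order $p$ that have $\mu(\sigma_i)=1$ and generate a group $P_f$ of order $p^m$. It is open and closed in the $m$-fold inertia stack of $\cM$. Put $\tilde I=\coprod_{\Gamma\in\cG_m}Y_\Gamma\times BP$.

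\begin{lemma}\label{lem:fixed}
The map $I\to\cM$ is a finite \'etale cover of a closed substack $j:Z\to\cM$, and $\tilde I\to I$ is a finite \'etale cover of degree $6^m$. Let $N_0$ and $N_1$ be the moving parts of $(E^0)^\vee$ and $(E^{-1})^\vee$ on $Z$. Then the normal cone of $Z$ embeds in $N_0$, and the pullback of $j^![\cM]^{\vir}$ to $Y_\Gamma\times BP$ is $e(N_1)\cap[Y_\Gamma]^{\vir}$.
\end{lemma}

\begin{proof}
The stabilizer of a point on a curve of genus at least $2$ is cyclic. Thus two automorphisms with $\mu=1$ that act on the same component are powers of each other, and the $\sigma_i$ act on $m$ distinct components. There is no room for another component of genus $h$. Hence every automorphism of order $p$ with $\mu=1$ is a power of some $\sigma_i$, and $P_f$ is normal in $\Aut(f)$. In a chart $[U/\Aut(f)]$ we take $Z=[U^{P_f}/\Aut(f)]$. Then $I\to Z$ is the cover given by the choice of the generators $\sigma_i$.

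The group $P_f$ acts nontrivially on the smoothing parameter of each node lying on one of the $m$ components. For a node joining two fixed points of the same component, this is because $a_s+a_{s'}\neq0$. So these nodes persist in deformations inside $I$, and the pairs $(F,\sigma_i)$ are rigid. Numbering the three fixed points of each pair therefore gives the cover $\tilde I\to I$.

Complexes on $Z$ split into fixed and moving parts under $P_f$. The fixed part $E^{\mathrm{fix}}$ is a perfect obstruction theory on $Z$. This is proved in \cite[Proposition 1]{GP} and \cite[\S3]{CKL} for a torus, using only linear reductivity. Consequently $E^{\mathrm{fix}}\oplus N_1^\vee[1]$ is one as well, with virtual class $e(N_1)\cap[Z]^{\vir}$. It is the quotient of $E|_Z$ by the subcomplex $N_0^\vee$, so there is a triangle
\[
E|_Z\longrightarrow E^{\mathrm{fix}}\oplus N_1^\vee[1]\longrightarrow N_0^\vee[1].
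\]
As the cotangent complex of $Z$ has no moving part, this triangle maps to the triangle of cotangent complexes of $j$. It follows that the normal cone embeds in $N_0$. By functoriality of virtual pullbacks \cite[Corollary 4.9]{Man}, we get $j^![\cM]^{\vir}=e(N_1)\cap[Z]^{\vir}$.

Finally, apply the normalization sequence at the nodes lying on the $m$ components, as in \cite[\S4]{GP}. The fixed part of the tangent complex receives the tangent complex of each ordinary vertex, a term $H^0(F_a,\cO)\otimes T_X=T_X$ from each special vertex, and a term $T_X[-1]$ from each edge. This is the obstruction theory that defines $[Y_\Gamma]^{\vir}$.
\end{proof}

We now construct the cover. Choose a prime $\ell$ that is a primitive root modulo $p^2$, and let $G=\GL_{2g}(\F_\ell)$. The group $\Z/p$ has a unique nontrivial irreducible representation over $\F_\ell$, and its dimension is $p-1$. Write $2g=m(p-1)+r$ with $0\leq r<p-1$. Embed $P$ in $G$ by letting $\gamma_i$ act through this representation on the $i$-th block of $p-1$ coordinates. The centralizer of $P$ has order
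\[
c=(\ell^{p-1}-1)^m\,|\GL_r(\F_\ell)|=p^mc_0,\qquad p\nmid c_0 .
\]

\begin{lemma}\label{lem:order}
We have $|G|/c\in(-1)^m m!\,(1+p\Lambda)$.
\end{lemma}

\begin{proof}
The ratio $|G|/|\GL_r(\F_\ell)|$ is $\prod_{i=r+1}^{2g}\ell^{i-1}(\ell^i-1)$. Divide the range of $i$ into $m$ blocks of length $p-1$. In each block the powers $\ell^{i-1}$ multiply to $(p-1)!\equiv-1$. The $k$-th block contains $i=k(p-1)$, and $(\ell^{k(p-1)}-1)/(\ell^{p-1}-1)\in k(1+p\Lambda)$. Its other factors $\ell^i-1$ multiply to $\prod_{x\neq0,1}(x-1)\equiv1$.
\end{proof}

Let $\Mbar_g[\ell]$ be the normalization of the stack $\Mbar_g$ in the $G$-torsor of isomorphisms $H^1(C,\F_\ell)\to\F_\ell^{2g}$ over the locus of smooth curves. We recall its local structure (see \cite{Loo}). Let $V=H^1(C_t,\F_\ell)$, where $C_t$ is a smoothing of a stable curve $C$. The local orbifold fundamental group of the smooth locus is an extension of $\Aut(C)$ by the group of Dehn twists about the vanishing cycles. It preserves a filtration of $V$ with associated graded space $W\otimes\F_\ell$. The Dehn twists act trivially on $W\otimes\F_\ell$, and they act on $V$ through an abelian $\ell$-group $T$. The points of $\Mbar_g[\ell]$ over $C$ are the isomorphisms $s:V\to\F_\ell^{2g}$ modulo $T$. The cover has finite quotient singularities, so it is Cohen--Macaulay and hence flat over $\Mbar_g$.

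Stabilization does not change $W$. Put
\[
\cN=\cM\times_{\Mbar_g}\Mbar_g[\ell].
\]
Then $\pi:\cN\to\cM$ is representable, finite and flat of degree $|G|$, and $G$ acts on $\cN$ over $\cM$. The automorphism group of $(f,s)$ in $[\cN/G]$ is
\begin{equation}\label{eqn:stab}
\{(\phi,\gamma)\in\Aut(f)\times G\;:\;\gamma=s\tilde\phi s^{-1}\text{ for some lift $\tilde\phi$ of $\phi$ to $V$}\}.
\end{equation}

For a point of $I$, the group $P_f$ fixes every node, so its lifts commute with $T$. Since $T$ is an $\ell$-group, $P_f$ lifts uniquely to a group of order $p^m$ acting on $V$. The tuple $(s\sigma_is^{-1})_i\in G^m$ is thus a well-defined, locally constant function on $I\times_\cM\cN$, and its values are conjugate to $(\gamma_i)_i$. Let $\cZ$ be the open and closed substack on which it equals $(\gamma_i)_i$. Because $G$ permutes the values transitively, $\cZ\to I$ is finite and flat of degree $c$. The equation $s\sigma_is^{-1}=\gamma_i$ determines the generators $\sigma_i$, so $\cZ$ is also an open and closed substack of $\pi^{-1}(Z)$. Put $\tilde\cZ=\tilde I\times_I\cZ$.

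\begin{lemma}\label{lem:cover}
The stack $\cN$ is $p$-free, and $\cZ$ contains all fixed points of $P$. There is a splitting $[\tilde\cZ_{\red}/P]\cong\tilde\cZ_{\red}\times BP$ under which the map to $\coprod Y_\Gamma\times BP$ is the product of a map to $\coprod Y_\Gamma$ and the identity of $BP$.
\end{lemma}

\begin{proof}
If $\phi$ has order $p$ and $(\phi,1)$ lies in the group \eqref{eqn:stab}, then $\phi$ acts trivially on $W\otimes\F_\ell$. As $\ell\neq p$, this means $\mu(\phi)=0$, contrary to Lemma~\ref{lem:aut}. So $\cN$ is $p$-free.

Let $(f,s)$ be a fixed point. A Sylow $p$-subgroup of its automorphism group in $[\cN/P]$ maps isomorphically to $P$. Let $(\sigma_i,\gamma_i)$ be the element over $\gamma_i$. Representations of $P$ over $\F_\ell$ are semisimple, so \eqref{eqn:stab} shows that $W\otimes\F_\ell$ with the operators $\sigma_i$ is isomorphic to $\F_\ell^{2g}$ with the operators $\gamma_i$. Hence $\mu(\sigma_i)=1$, and the $\sigma_i$ generate a group of order $p^m$. By uniqueness of the lift, $s\sigma_is^{-1}=\gamma_i$. Thus $(f,s)\in\cZ$.

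On $[\tilde\cZ_{\red}/P]$ the pairs $(\sigma_i,\gamma_i)$ generate a central subgroup of the inertia that maps isomorphically to $P$. This gives the splitting, and the factor $BP$ maps to $\tilde I$ by $\gamma_i\mapsto\sigma_i$. It remains to check that the $P$-torsor classified by $\tilde\cZ_{\red}\to\tilde I\to BP$ is trivial. Its $i$-th factor is the torsor of isomorphisms between the component $F$ on which $\sigma_i$ acts and the model $F_a$. The space $H^1(F,\F_\ell)$ is the part of $V$ moved by $\sigma_i$, so $s$ trivializes it as a local system. Since $\Z/p$ acts faithfully on $H^1(F_a,\F_\ell)$, the torsor has trivial monodromy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x=\pi^*[\cM]^{\vir}\in A^P_*(\cN)$. For $\alpha$ of degree $2v$, the ordinary integral of $\alpha$ over $x$ is $|G|\int_{[\cM]^{\vir}}\alpha$. It lies in $\Lambda$ because $\cN$ is $p$-free, and Lemma~\ref{lem:order} gives the first assertion.

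By Lemmas~\ref{lem:fixed} and~\ref{lem:cover} we may apply Theorem~\ref{thm:local} to $x$, with $\delta=6^m$. Gysin maps commute with flat pullback. So $\nu^*j^!x$ is $e(N_1)$ capped with the flat pullback of the classes $[Y_\Gamma]^{\vir}$ along $\tilde\cZ\to\coprod Y_\Gamma$. This map has degree $c/p^m=c_0$. By the last part of Lemma~\ref{lem:cover}, the integrand is pulled back from $H^*(Y_\Gamma;\F_p)\otimes\F_p(u)$. Therefore, for $\alpha$ of any degree,
\[
\int_x\alpha=\frac{c_0}{6^m}\sum_{\Gamma\in\cG_m}\int_{[Y_\Gamma]^{\vir}}\frac{\alpha_\Gamma}{e(N_\Gamma)} .
\]
If $\alpha$ has degree $2v+2k$, the left side is a homogeneous polynomial of degree $k$. For $k=0$ it is the residue of $|G|\int\alpha$, which is $(-1)^mc_0\,p^mm!\int\alpha$ by Lemma~\ref{lem:order}. Now divide by $(-1)^mc_0$.
\end{proof}

We end the section with the Euler class. Write $\langle t\rangle\in\{1,\dots,p-1\}$ for the residue of $t\in\F_p^\times$. Let $x_1,\dots,x_d$ be the Chern roots of $T_X$, and put
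\begin{gather*}
S_a=\{t\in\{1,\dots,p-1\}:\langle ta_1\rangle+\langle ta_2\rangle+\langle ta_3\rangle=p\},\\
e_a=\prod_{t\in S_a}t,\qquad\Theta_a(u)=\prod_{t\in S_a}\prod_{k=1}^d(x_k+tu).
\end{gather*}
The set $S_a$ contains exactly one of $t$ and $p-t$ for each $t$. The \emph{weight} of slot $s$ at special vertex $i$ is $w=u_i/a_s$.

\begin{proposition}\label{prop:euler}
Modulo $p$ we have
\[
\frac1{e(N_\Gamma)}=\prod_{i=1}^m\frac{-\Theta_a(u_i)}{e_a\,u_i^{3h}}\;\prod_{\text{empty slots}}w\;\prod_{\text{edges}}\frac1{w+w'} .
\]
Here $a$ is the triple of vertex $i$, and $w,w'$ are the weights of the two ends of an edge. An end at an ordinary vertex has weight $-\psi$. Moreover $e_a\equiv\chi(-2a_1a_2a_3)\,h!$, where $\chi$ is the Legendre symbol.
\end{proposition}

\begin{proof}
Let $q:F_a\to\PP^1$ be the quotient map and write $q_*\cO=\bigoplus L_t$, where $\sigma$ acts on $L_t$ by $\zeta^t$. For $t\neq0$, a local generator of $L_t$ vanishes to order $\langle-ta_s\rangle$ at the $s$-th fixed point. So $\deg L_t=-\sum_s\langle-ta_s\rangle/p$, which is $-2$ for $t\in S_a$ and $-1$ otherwise. Hence $H^1(F_a,\cO)$ has the weights $t\in S_a$. The obstruction space $H^1(F_a,\cO)\otimes T_X$ contributes $\Theta_a(u_i)$.

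Let $B$ be the divisor of the three fixed points. Then $T_{F_a}(-B)=q^*\cO(-1)$. In $H^1(T_{F_a}(-B))$ the weight $0$ is absent, the weights in $S_a$ occur twice, and the other weights occur once. Its Euler class is $(p-1)!\,e_au_i^{3h}=-e_au_i^{3h}$. An empty slot is not a special point, so its tangent line must be removed from this deformation space. This gives the factors $w$. The smoothings of the nodes give the edge factors, and there are no other moving terms.

Finally $e_a\equiv(-1)^\epsilon h!$, where
\[
\epsilon=\#\{t\leq h:t\notin S_a\}=\sum_{t=1}^h\Bigl(\frac1p\sum_s\langle ta_s\rangle-1\Bigr).
\]
Gauss's lemma gives $(-1)^{\sum_{t\leq h}\langle ta_s\rangle}=\chi(2)\chi(a_s)$, and $(-1)^h=\chi(-1)$.
\end{proof}

\section{A recursion for the leading digit}
\label{sect:recursion}

We now specialize to descendant invariants
\[
\langle\tau_{k_1}(\eta_1)\cdots\tau_{k_n}(\eta_n)\rangle_{g,\beta}=\int_{[\cM]^{\vir}}\prod_i\psi_i^{k_i}\,\mathrm{ev}_i^*\eta_i,\qquad\eta_i\in H^*(X;\Lambda).
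\]
Assume that $H^*(X;\Z)$ has no $p$-torsion, so that the class $\Delta$ of the diagonal lies in $H^*(X;\Lambda)^{\otimes2}$. Define the \emph{contribution} of a graph by contracting the following tensors, with the usual signs for odd classes.
\begin{itemize}
\item Special vertex $i$ carries the form
\[
(y_1,y_2,y_3)\longmapsto\frac1{6\,e_a\,u_i^{3h}}\int_X\Theta_a(u_i)\,y_1y_2y_3 ,
\]
with one argument for each slot.
\item An empty slot of weight $w$ carries $w\cdot1$.
\item A slot of weight $w$ with a leg $\tau_k(\eta)$ carries $(-w)^k\eta$.
\item An edge carries $\Delta/(w+w')$, where $w'=-\psi$ at an ordinary vertex.
\item An ordinary vertex carries the Gromov--Witten correlator of type $(g_{\mathsf v},\beta_{\mathsf v})$, applied to its legs and its ends of edges.
\end{itemize}
By Proposition~\ref{prop:euler}, the right side of \eqref{eqn:main} is the sum of the contributions of the graphs in $\cG_m$. It involves only invariants of genus less than $h$. If $g=mh$, the graphs are trees and the ordinary vertices have genus zero.

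The $m$ special vertices can be removed one at a time. For $\Gamma\in\cG_1$, let $\mathsf W(\Gamma)\in\Q$ be the contribution computed with $u_1=1$ and $a_s\in\{1,\dots,p-1\}$. Its ordinary vertices may have any genus up to $g-h$. All the weights $w$, and the sums $w+w'$ for two slots, are units in $\Lambda$.

\begin{theorem}\label{thm:recursion}
Let $g\geq h$, and let the insertions be homogeneous of total degree $2v$. Then
\[
p^m\,m!\,\langle\tau_{k_1}(\eta_1)\cdots\tau_{k_n}(\eta_n)\rangle_{g,\beta}\;\equiv\;\sum_{\Gamma\in\cG_1}p^{m-1}(m-1)!\;\mathsf W(\Gamma)\pmod p .
\]
Each term on the right lies in $\Lambda$, and its residue depends only on the leading digits of invariants of genus at most $g-h$.
\end{theorem}

\begin{proof}
For $\bar\Gamma\in\cG_1$ put $m_{\mathsf v}=\lfloor g_{\mathsf v}/h\rfloor$. Then $\sum m_{\mathsf v}\leq m-1$, and $p$ is admissible for each $\beta_{\mathsf v}$. By Theorem~\ref{thm:main}, the term of $\bar\Gamma$ lies in $\Lambda$, and it vanishes modulo $p$ unless $\sum m_{\mathsf v}=m-1$. In that case it is $(m-1)!/\prod m_{\mathsf v}!$ times the contribution in which each correlator is replaced by its leading digit.

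Now take $\Gamma\in\cG_m$ and call the connected components of the complement of special vertex $1$ its \emph{blocks}. Contracting each block to an ordinary vertex gives a graph $\bar\Gamma\in\cG_1$. A block of genus $g_{\mathsf v}$ has at most $m_{\mathsf v}$ special vertices, and the blocks have $m-1$ in total. So it has exactly $m_{\mathsf v}$. To recover $\Gamma$ from $\bar\Gamma$, one distributes the labels $2,\dots,m$ in one of $(m-1)!/\prod m_{\mathsf v}!$ ways. One then chooses, for each $\mathsf v$ with $m_{\mathsf v}\geq1$, a graph with $m_{\mathsf v}$ special vertices.

Expand \eqref{eqn:main} as a Laurent series in $u_1^{-1}$. An edge from a slot of weight $w$ at vertex $1$ to a block carries
\[
\frac{\Delta}{w+w'}=\sum_{k\geq0}w^{-k-1}(-w')^k\,\Delta .
\]
Whether its other end is a slot or an ordinary vertex, the block sees $(-w')^k$ as a leg $\tau_k$. Fix $\bar\Gamma$, the distribution of labels and a term of the expansion, and sum over the graphs for each block. By Theorem~\ref{thm:main}, each such sum is a homogeneous polynomial in the variables of that block. (It is zero if the insertions have odd total degree.) Its constant term is the leading digit of the corresponding correlator. We may therefore set $u_2=\dots=u_m=0$. Only finitely many terms survive, for dimension reasons, and setting $u_1=1$ gives the formula.
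\end{proof}

In the first genus where $p$ appears, the recursion has a closed form. Let $\phi_\rho$ and $\phi^\rho$ be dual bases with $\Delta=\sum\phi_\rho\otimes\phi^\rho$. Let $\mathcal F_g(\mathbf t)$ be the genus $g$ descendant potential, and let
\[
J(z)=z+\mathbf t(-z)+\sum_\rho\Bigl\langle\!\!\Bigl\langle\frac{\phi_\rho}{z-\psi}\Bigr\rangle\!\!\Bigr\rangle_0\,\phi^\rho
\]
be Givental's genus zero $J$-function.

\begin{corollary}
The congruence
\[
p\,\mathcal F_{(p-1)/2}\;\equiv\;[u^0]\;\frac{u^{-3h}}{6\,h!}\sum_a\chi(-2a_1a_2a_3)\int_X\Theta_a(u)\,J\Bigl(\frac u{a_1}\Bigr)J\Bigl(\frac u{a_2}\Bigr)J\Bigl(\frac u{a_3}\Bigr)
\]
holds modulo $p$ for all derivatives of positive order at $\mathbf t=0$, in every class $\beta$ for which $p$ is admissible.
\end{corollary}

\begin{proof}
The graphs are trees with one special vertex. Each slot is empty, carries a leg, or leads to a vertex of genus zero. These cases are the three terms of $J$. The coefficient of $u^0$ selects the insertions of total degree $2v$.
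\end{proof}

We close with two examples in which the answer can be checked.

The coefficients of Mirzakhani's polynomial $V_{h,1}$ are, up to standard factors, the integrals $\int_{\Mbar_{h,1}}\kappa_1^k\psi^b$ with $k+b=3h-2$. Every graph is a single special vertex with the leg in one slot. If this is slot $1$, then $\psi$ restricts to $-w_1$. Localizing $c_1(\omega_{\log})^2$ on $F_a$ shows that $\kappa_1$ restricts to $w_2+w_3$. The summand is invariant under scaling $a$, so we may take $a=(1,s,-1-s)$. Theorem~\ref{thm:main} gives
\[
p\int_{\Mbar_{h,1}}\kappa_1^k\psi^b\equiv-\frac{\chi(2)}{2\,h!}\sum_{s\neq0,-1}\bigl(-s(1+s)\bigr)^{h-1-k}\equiv\frac{(-1)^{b+1}\chi(2)}{2\,h!}\,c_b .
\]
Here $c_b=\binom{b+1}{p-2-b}$ for $b\leq p-3$, while $c_{p-2}=2$ and $c_b=0$ for $b>p-2$. So $p$ divides the denominator exactly when $h-1\leq b\leq2h-1$. For $p=5$ and $b=0,\dots,4$ the residues are $0,1,2,2,0$. They agree with the values
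\[
\frac{29}{192},\quad\frac{169}{1920},\quad\frac{139}{5760},\quad\frac{29}{5760},\quad\frac1{1152}
\]
read off from $V_{2,1}$ in \cite{Mir}.

For an example with $m=2$, take $X=\PP^1$, $\beta=0$, $g=p-1$ and the single insertion $\tau_{2g-2}(\mathrm{pt})$. The contributing graphs are two special vertices joined by an edge. Summing over the triples, the graphs with the leg on the first vertex and those with the leg on the second give
\[
\frac{2u_1^{p-1}}{u_1^{p-1}-u_2^{p-1}}+\frac{2u_2^{p-1}}{u_2^{p-1}-u_1^{p-1}}=2 .
\]
The poles cancel, as Theorem~\ref{thm:main} requires. The invariant equals $(2^{1-2g}-1)B_{2g}/(2g)!$ by \cite{FP}, and the von Staudt--Clausen theorem confirms that $2p^2$ times this number is $2$ modulo $p$.

\begin{thebibliography}{99}

\bibitem{Br} K.~S. Brown, \emph{Euler characteristics of groups: the $p$-fractional part}, Invent. Math. \textbf{29} (1975), 1--5.

\bibitem{CKL} H.-L. Chang, Y.-H. Kiem and J. Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. \textbf{308} (2017), 964--986.

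\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{FP} C. Faber and R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000), 173--199.

\bibitem{Get} E. Getzler, \emph{The Virasoro conjecture for Gromov--Witten invariants}, arXiv:math/9812026.

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{Hol} D. Holmes, \emph{Denominators of Hodge integrals and Minkowski numbers}, arXiv:2610.30274.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, \emph{Combinatorics of the modular group II: the Kontsevich integrals}, arXiv:hep-th/9201001.

\bibitem{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem{LX} K. Liu and H. Xu, \emph{Intersection numbers and automorphisms of stable curves}, arXiv:math/0608209.

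\bibitem{LW} X. Liu and C. Wang, \emph{An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants}, arXiv:2612.22837.

\bibitem{Loo} E. Looijenga, \emph{Smooth Deligne--Mumford compactifications by means of Prym level structures}, J. Algebraic Geom. \textbf{3} (1994), 283--293.

\bibitem{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem{Mir} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

\bibitem{Qu} D. Quillen, \emph{The spectrum of an equivariant cohomology ring, I}, Ann. of Math. \textbf{94} (1971), 549--572.

\bibitem{Saf} B. Safnuk, \emph{Integration on moduli spaces of stable curves through localization}, Differential Geom. Appl. \textbf{27} (2009), 179--187.

\bibitem{Sei} P. Seidel, \emph{Formal groups and quantum cohomology}, arXiv:1910.08990.

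\bibitem{Ser} J.-P. Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, Group representation theory, EPFL Press, 2007, 405--450.

\bibitem{Ton} V. Tonita, \emph{A virtual Kawasaki--Riemann--Roch formula}, Pacific J. Math. \textbf{268} (2014), 249--255.

\end{thebibliography}

\end{document}
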